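\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\MM}{\mathbb M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\rh}{\mathrm h}
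\newcommand{\rv}{\mathrm v}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Universal flopping algebras for all coloured Dynkin diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crepant partial resolutions of compound Du Val singularities are pulled back from universal families indexed by coloured Dynkin diagrams. Karmazyn presented the noncommutative algebra of such a family by a quiver with relations for the six diagrams that govern smooth flops of an irreducible curve.

We give a presentation for every coloured diagram. Each connected component of white vertices contributes a potential, obtained as a residue from the equation of its Kleinian singularity, and each black vertex contributes one further relation. As an application we write down, in terms of the classifying map, a superpotential for the NCCR of every smooth threefold flopping contraction, with any number of curves.
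\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A threefold flopping contraction is a one-parameter deformation of a partial resolution of a Kleinian singularity \cite{Reid,Pinkham}. The partial resolution is recorded by a Dynkin diagram $\Gamma_C$ whose black vertices are the curves that it retains, and the threefold is pulled back along a classifying map from a universal family $\cY_{\Gamma_C}$. Van den Bergh's tilting bundle \cite{VdB} turns this family into an algebra $\cA_{\Gamma_C}$, the \emph{universal flopping algebra}.

When the threefold is smooth and the curve is irreducible, six diagrams suffice \cite{KM}, and the main theorem of Karmazyn \cite[Theorem 1.3]{Kar} lists a quiver with relations for each of the six algebras. Other diagrams are needed when the curve is reducible or the threefold is singular. In this paper we present the algebras of all diagrams by one rule.

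\subsection*{Universal flops and noncommutative algebras}
Regard the extending vertex $0$ of $\wt\Gamma$ as black, and let $K$ run through the connected components of white vertices. The base of the universal family has coordinate ring
\[
\HH_C=\frac{\C[t_i: i\text{ black}]}{(\sum\omega_it_i)}\otimes\bigotimes_K\C[T^K].
\]
Here the $\omega_i$ are the labels of the imaginary root, and the $T^K$ are the parameters of the semi-universal deformation $f(x,y,z;T^K)=0$ of the singularity of type $K$.

In Section \ref{S:local} we attach to $K$ a quiver $Q_K$ on the black neighbours of $K$, a potential $\Phi_K$ with coefficients in $\C[T^K]$, and a loop $\beta_i^K$ at each vertex of $Q_K$. For example, suppose that $K$ has type $A$, that $f=xy-P(z)$, and that the black vertex $i$ is attached to the $j(i)$-th vertex of $K$. Then the arrows are the coefficients of a matrix polynomial $X(z)$ deforming $X_0=\operatorname{diag}(z^{j(i)})$, and
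\[
\Phi_K=\Res\, P(z)\log(X_0^{-1}X).
\]
In types $D$ and $E$ the main term of $\Phi_K$ is the residue of a primitive of $y\,dx$ on the surface $f=0$.

\begin{theorem}[Proof in Section \ref{S:proof}]\label{T:main}
Let $\Gamma_C$ be any coloured ADE Dynkin diagram with at least one black vertex. Let $Q_C$ be the quiver on the black vertices of $\wt\Gamma$ with a pair of arrows $a,a^*$ for each edge joining two black vertices, together with the arrows of all the $Q_K$. Then $\cA_{\Gamma_C}$ is the quotient of $\HH_CQ_C$ by the relations
\begin{align*}
\partial_\alpha\Phi_K&=0&&\text{for each $K$ and each arrow $\alpha$ of $Q_K$},\\
\sum_ae_i[a,a^*]e_i+\sum_K\beta_i^K&=t_ie_i&&\text{for each black vertex $i$}.
\end{align*}
\end{theorem}

If $\Gamma$ has no black vertex, the algebra is just the coordinate ring of the semi-universal deformation. Base change along a classifying map gives a presentation of the algebra of any crepant partial resolution of a compound Du Val singularity, and setting $e_0=0$ gives its contraction algebra \cite{DW}. The presentation is not minimal in general; for instance, some of the loops $\beta_i^K$ can be eliminated. Example \ref{E:six} explains how the six known presentations arise.

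\subsection*{Universal flops and superpotentials}
For a smooth threefold the algebra is a noncommutative crepant resolution (NCCR), and its completion is known to be a Jacobi algebra \cite{VdBpot}. Superpotentials are computed in \cite[Section 5]{Kar} for particular classifying maps. The following result gives one for every smooth flop.

\begin{theorem}[Proof in Section \ref{S:elephant}]\label{T:flop}
Let $\mathsf Y\to\Spec\mathsf R$ be a flopping contraction of a smooth threefold, with $\mathsf R$ complete local. Let $u$ be a general element of the maximal ideal, $\Gamma_C$ the diagram of the section $u=0$, and $t_i(u),T^K(u)$ the classifying map. Add a loop $u_i$ at each vertex of $Q_C$ and write $u=\sum u_i$. Then Van den Bergh's NCCR is the completed Jacobi algebra of
\begin{equation}\label{eq:Psi}
\Psi=\sum_au[a,a^*]-\sum_i\int_0^{u_i}t_i(u)\,du+\sum_K\Big(\Psi_K+\sum_iu_i\beta_i^K\Big).
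\end{equation}
If $K$ has type $A$, then $\Psi_K=-\Res\psi_K(z)\log(X_0^{-1}X)$, where $u=\psi_K(z)$ solves $P(z;T^K(u))=0$. The only other possible component is $D_4\subset E_8$, for which $\Psi_K$ is given by \eqref{eq:PsiK}.
\end{theorem}

\subsection*{Related work}
Brown and Wemyss \cite{BW} have classified smooth flops of an irreducible curve through their contraction algebras, and they list a presentation of the NCCRs among the remaining problems. The Curto--Morrison conjectures, which were one motivation for \cite{Kar}, were proved by Gustavsen and Ile \cite{GI}. Presentations for $cA_n$ singularities are due to Iyama and Wemyss \cite{IW}. When there are no white vertices, \eqref{eq:Psi} is the potential of Cachazo, Katz and Vafa \cite{CKV}. Some cases with white vertices are treated by physical methods in \cite{CMV}.

As in \cite{Kar}, we start from a corner of a deformed preprojective algebra; Karmazyn and Pan \cite{KP} have extended that description to all diagrams with one black vertex. The corner lives over the Cartan subalgebra, and the difficulty is to find generators and relations that are invariant under the Weyl group of the white vertices. We find them by letting the corner act on a family of modules over the deformed Kleinian singularity of type $K$, and putting the family in normal form.

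Several ingredients come from elsewhere. The algebra $\cE$ of Section \ref{S:framed} underlies Lusztig's description of quiver varieties \cite{Lus}, and Keller and Scherotzke \cite{KS} computed the Ext groups of its graded version. The complex $\MM$ is the monad of Kronheimer and Nakajima \cite{KN}, and Ishii \cite{Ishii} studied deformations of reflexive modules on Kleinian singularities. In type $A$, $\Phi_K$ is the formula of Herbst, Lazaroiu and Lerche \cite{HLL} for D-branes in minimal models; see \cite{KO} for examples in type $E_6$. When only one line is involved in Section \ref{S:DE}, $\Phi_K$ has the shape of Ferrari's residue potentials \cite{Fer}.

\section{Kleinian singularities and simultaneous resolutions}

We work over $\C$ and compose paths from left to right.

\subsection{Diagram combinatorics}
Put $\HH_\Gamma=\C[\lambda_i:i\in\wt\Gamma]/(\sum\omega_i\lambda_i)$ with $\deg\lambda_i=2$. The Weyl group acts on the $\lambda_i$ as on the simple roots. Let $W_C=\prod_KW_K$ be the subgroup generated by the reflections at white vertices, and let $\HH_C=\HH_\Gamma^{W_C}$.

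Let $\Omega_K$ be the set of black neighbours of $K$. For $i\in\Omega_K$, the diagram $K\cup\{i\}$ is a proper connected subdiagram of $\wt\Gamma$, so it is Dynkin. Hence $K\ne E_8$, the vertex $i$ is joined to $K$ by one edge, and the other end $j(i)=j_K(i)$ of that edge is \emph{minuscule}. This means any vertex in type $A$, the end of a leg in type $D$, and the end of a longest leg in types $E_6$ and $E_7$.

Put $\HH_K=\C[\lambda_k:k\in K]$ and $\varpi_j=\sum_k(\mathsf C^{-1})_{jk}\lambda_k$, where $\mathsf C$ is the Cartan matrix of $K$. The elements
\begin{equation}\label{eq:t}
t_i=\lambda_i+\sum_{K:\,i\in\Omega_K}\varpi_{j_K(i)}\qquad(i\text{ black})
\end{equation}
are $W_C$-invariant. Since $\omega$ lies in the kernel of the affine Cartan matrix, $\sum_{i\in\Omega_K}\omega_i\varpi_{j(i)}=\sum_{k\in K}\omega_k\lambda_k$. Therefore $\sum\omega_it_i=0$, and $\HH_C$ has the form stated in the introduction, with $\C[T^K]=\HH_K^{W_K}$.

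\subsection{Universal flopping algebras}
Let $\cY_{\Gamma_C}\to\Spec\HH_C$ be the $\C^*$-equivariant semi-universal deformation of the partial resolution. It carries a basic equivariant tilting bundle with one summand for each black vertex \cite{VdB}, and $\cA_{\Gamma_C}$ is the opposite of its endomorphism algebra. When all vertices are black, this is the deformed preprojective algebra
\[
\cA_\Gamma=\HH_\Gamma\wt Q\Big/\Big(\sum_a[a,a^*]-\sum_i\lambda_ie_i\Big)
\]
of the doubled quiver $\wt Q$ of $\wt\Gamma$, with arrows in degree one; see \cite{CBH,CS} and \cite[Sections 2.3 and 4.3]{Kar}. Let $e_C$ be the sum of the black idempotents. The next statement is in \cite{Kar,KP} for one black vertex, and the same argument works in general.

\begin{proposition}\label{P:corner}
For a suitable linearisation of the tilting bundle, $\cA_{\Gamma_C}\otimes_{\HH_C}\HH_\Gamma\cong e_C\cA_\Gamma e_C$ as graded $\HH_\Gamma$-algebras.
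\end{proposition}
\begin{proof}
The simultaneous resolution $\cY_\Gamma$ has an equivariant projective morphism $g$ to $\cY_{\Gamma_C}\times_{\Spec\HH_C}\Spec\HH_\Gamma$ with $\mathbf Rg_*\cO=\cO$. On the central fibre, the tilting bundle pulls back to the black summands of the tilting bundle on the minimal resolution \cite[Section 4]{KIWY}. These bundles have no self-extensions, so their equivariant lifts are unique, and the same holds on $\cY_\Gamma$. Now apply the projection formula and flat base change.
\end{proof}

\begin{lemma}\label{L:descent}
Let $A,A'$ be finitely generated, non-negatively graded, free $\HH_C$-algebras with finite dimensional graded pieces. If $A\otimes_{\HH_C}\HH_\Gamma\cong A'\otimes_{\HH_C}\HH_\Gamma$ as graded $\HH_\Gamma$-algebras, then $A\cong A'$ by an isomorphism with the same effect in degree zero.
\end{lemma}
\begin{proof}
Identify the two base changes. Consider the graded automorphisms of this algebra that act on $\HH_\Gamma$ through $W_C$ and act trivially on the central fibre. They form an algebraic group, which is an extension of $W_C$ by a unipotent group. Both $A$ and $A'$ give splittings of the extension. In characteristic zero a finite group has trivial $H^1$ with coefficients in a unipotent group, so the splittings are conjugate under the unipotent subgroup. Their rings of invariants are $A$ and $A'$.
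\end{proof}

\subsection{Lines on Kleinian singularities}\label{S:lines}
Fix $K$ and write $\TT=\C[T]$. We use the following graded semi-universal deformations. The equation $f_0$ is obtained by setting $T=0$, and $R=\C[x,y,z]/(f_0)$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c}
K&f&\text{degrees}\\\hline
A_{n-1}&xy-P(z),\quad P=z^n+\sum_{k=0}^{n-2}T_kz^k&(x,y,z):(n,n,2)\\
D_n&\xi^2-z\eta^2-2T'\eta-P(z),\quad P=(-z)^{n-1}+\sum_{k=0}^{n-2}T_kz^k&(\xi,\eta,z):(2n-2,2n-4,4)\\
E_6&y^2-x^3-z^4-x(T_5z^2+T_4z+T_3)-\sum_{k=0}^2T_kz^k&(x,y,z):(8,12,6)\\
E_7&y^3+yz^3-x^2-y(T_6z+T_5)-\sum_{k=0}^4T_kz^k&(x,y,z):(18,12,8)
\end{array}
\]
In type $D_n$ we set
\begin{equation}\label{eq:xieta}
(\xi,\eta)=(y,x)\ \text{ for $n$ odd},\qquad(\xi,\eta)=(-x,y)\ \text{ for $n$ even}.
\end{equation}
In types $D$ and $E$ the polynomial $f_0$ has no term linear in $x$. The surface $f_0=0$ contains the \emph{horizontal lines} $x=0$, $y=\sigma z^m$, and along them $\partial_yf_0=\kappa_\sigma z^d$, with the following values.
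\[
\begin{array}{c|cccc}
&D_n,\ n\text{ odd}&D_n,\ n\text{ even}&E_6&E_7\\\hline
\sigma&\pm1&\pm1&\pm1&0\\
(m,d)&(\frac{n-1}2,\frac{n-1}2)&(\frac{n-2}2,\frac n2)&(2,2)&(0,3)\\
\kappa_\sigma&2\sigma&-2\sigma&2\sigma&1
\end{array}
\]
In each case $\deg x=(d-1)\deg z+2$. In type $D$ there is also the \emph{vertical line} $\xi=z=0$. We assign the vertical line to the end of the long leg of $D_n$, and the horizontal lines to the other minuscule vertices. Write $L_j$ for the line of the vertex $j$. Assignments that differ by a diagram automorphism are equally good, so any end of $D_4$ may be declared vertical.

Let $\Pi$ be the deformed preprojective algebra over $\HH_K$ of the extended diagram $\wt K=K\cup\{\infty\}$. A bar will denote the central fibre. Put $N_j=e_\infty\bar\Pi e_j$. We use three known facts.

\begin{enumerate}
\item[(F1)] There is a graded isomorphism $e_\infty\Pi e_\infty\cong\HH_K[x,y,z]/(f)$, where $\TT\to\HH_K$ identifies $\TT$ with $\HH_K^{W_K}$. Moreover $\Pi$ is free over $\HH_K$ \cite{CBH,CS}. In type $A$ we use a second grading, called weight, in which one arrow out of $\infty$ and its reverse have weights $1$ and $-1$, and all other arrows have weight $0$. Then $x,y,z$ have weights $1,-1,0$.

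\item[(F2)] For $j$ minuscule, $N_j$ is a reflexive $R$-module of rank one, given by the classical $2\times2$ matrix factorisation \cite{GSV}, \cite[Chapter 9]{LW}. In type $A_{n-1}$ it has generators $g,g'$ of degrees $j,n-j$ and weights $0,1$, with relations $xg=z^jg'$ and $yg'=z^{n-j}g$. In types $D$ and $E$ its generator of lowest degree gives an exact sequence
\[
0\to R\to N_j\to\cO_{L_j}\to0.
\]
The generator of $\cO_{L_j}$ has the same degree for both horizontal lines. In type $D_n$ this degree is $n$, and for the vertical line it is $2n-4$.

\item[(F3)] The preprojective algebra $\Pi_K$ of the Dynkin diagram has $\dim e_j\Pi_Ke_k=(\mathsf C^{-1})_{jk}+(\mathsf C^{-1})_{jk^*}$, where $*$ is the Nakayama permutation \cite{MOV}. In type $A_{n-1}$ this is $\min(j,k,n-j,n-k)$. For two horizontal vertices it is $d$ if they are equal and $m$ otherwise. It is $2$ for the vertical vertex with itself, and $1$ for a vertical and a horizontal vertex.
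\end{enumerate}

\section{Construction of the local algebras}\label{S:local}

Fix $K$ and a non-empty finite set $\Omega$ with a map $j$ to the minuscule vertices of $K$. In the application $\Omega=\Omega_K$. We define a graded quiver $Q=Q_K$ with vertex set $\Omega$, a potential $\Phi=\Phi_K$, and loops $\beta_i=\beta_i^K$. We then put
\[
\cD=\TT Q/(\partial_\alpha\Phi:\alpha\text{ an arrow}).
\]

A \emph{connected algebra} will mean a non-negatively graded $\TT$-algebra $A$ with finite dimensional pieces and $A_0=\bigoplus_{i\in\Omega}\C e_i$. We write $\fm=A_{>0}$, and $S_i$ for the simple modules. For a graded ideal $I$ put $I^\circ=\fm I+I\fm$. We use two forms of Nakayama's lemma. First, $I=I^\circ$ implies $I=0$. Second, a graded map of bounded below projective modules that is injective modulo $\fm$ is split injective.

For $U\in A((z^{-1}))$, write $U=U_++U_-$ for the polynomial and polar parts, $\Res U$ for the coefficient of $z^{-1}$, and $\langle U\rangle$ for the class of $\Res U$ modulo commutators. Cyclic derivatives are determined by $\delta\Phi=\sum_\alpha\delta\alpha\,\partial_\alpha\Phi$ modulo commutators, where $\delta$ is the universal derivation.

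\subsection{Type $A$}
For $i,i'\in\Omega$ and $0\le k<\min(j(i),j(i'))$, take an arrow $x_{ii'k}\colon i\to i'$ of degree $j(i)+j(i')-2k$. Put
\[
X_0=\sum z^{j(i)}e_i,\qquad X=X_0+\sum x_{ii'k}z^k,\qquad\Phi=\langle P\log(X_0^{-1}X)\rangle,\qquad\beta_i=x_{i,i,j(i)-1}.
\]
The logarithm is defined because $X_0^{-1}X-1$ involves only negative powers of $z$.

\begin{lemma}\label{L:A}
The cyclic derivatives of $\Phi$ generate the ideal $I$ of all polar coefficients of $Y=PX^{-1}$. Moreover $\dim\Ext^1_{\bar\cD}(S_i,S_{i'})\le\min(j,j',n-j,n-j')$, where $j=j(i)$ and $j'=j(i')$.
\end{lemma}
\begin{proof}
We have $\delta\Phi=\langle Y\delta X\rangle$, so the cyclic derivatives are the first $\min(j,j')$ polar coefficients of the entries $e_iYe_{i'}$. Both $XY_-$ and $Y_-X$ are polynomials. Hence modulo $I^\circ$ so are $X_0Y_-$ and $Y_-X_0$, and the later polar coefficients lie in $I^\circ$. This proves the first claim.

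At $T=0$, the part of $e_iYe_{i'}$ that is linear in the arrows is $-\sum_kx_{ii'k}z^{k+n-j-j'}$. So the arrows with $k<j+j'-n$ are redundant, which proves the second claim.
\end{proof}

\subsection{Types $D$ and $E$}\label{S:DE}
Call $i\in\Omega$ horizontal, of sign $\sigma_i$, or vertical, according to the line $L_{j(i)}$. Let $e_\rh$ and $e_\rv$ be the sums of the horizontal and the vertical idempotents. The quiver has the following arrows.
\begin{itemize}
\item For horizontal $i,i'$ of equal sign, arrows $x_{ii'k}$ of degree $\deg x-k\deg z$, for $0\le k<d$.
\item For horizontal $i,i'$ of opposite sign, arrows $y_{ii'k}$ of degree $\deg y-k\deg z$, for $0\le k<m$.
\item For vertical $i,i'$, arrows $B_{ii'}$ and $G_{ii'}$ of degrees $2$ and $2n-2$. Their sums are $B$ and $G$.
\item One arrow of degree $n$ in each direction between each horizontal and each vertical vertex. Their sums are $p=e_\rh pe_\rv$ and $q=e_\rv qe_\rh$.
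\end{itemize}
The number of arrows between two vertices is the dimension in (F3). Put $\beta_i=\kappa_{\sigma_i}^{-1}x_{i,i,d-1}$ for horizontal $i$, and $\beta_i=-B_{ii}$ for vertical $i$.

For $U\in e_\rh A((z^{-1}))e_\rh$, write $U=U^=+U^{\ne}$, where $U^=$ collects the entries between vertices of equal sign. Put $Y_0=\sum\sigma_iz^me_i$ and $\kappa=\sum\kappa_{\sigma_i}e_i$. A pair $(X,Y)$ of such series is \emph{admissible} if $X$ and $Y$ are homogeneous of degrees $\deg x$ and $\deg y$, and $(X,Y)\equiv(0,Y_0)$ modulo $\fm$.

\begin{lemma}\label{L:solve}
Over a connected algebra, the parts $X^=$ and $Y^{\ne}$ of an admissible pair extend uniquely to an admissible pair with $[X,Y]=0$ and $f(X,Y,z)=0$.
\end{lemma}
\begin{proof}
Put $\mathsf c=[X,Y]$ and $\mathsf f=f(X,Y,z)$, with powers of $X$ written on the left. Change $X^{\ne}$ and $Y^=$ by terms $\dot X$ and $\dot Y$ with coefficients in $\fm^r$. Modulo $\fm^{r+1}$ this changes $\mathsf c^{\ne}$ by $[\dot X,Y_0]$ and $\mathsf f^=$ by $\kappa z^d\dot Y$. Both operations are invertible, so successive approximation gives a unique solution of $\mathsf c^{\ne}=\mathsf f^==0$. Each coefficient has a fixed degree and is determined after finitely many steps.

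Let $I$ be generated by the coefficients of $\mathsf c$ and $\mathsf f$. Modulo $I^\circ$ we have $0\equiv[X,\mathsf f]\equiv\kappa z^d\mathsf c$, so $\mathsf c\equiv0$. Then $[Y_0,\mathsf f]\equiv[Y,\mathsf f]\equiv0$, so $\mathsf f\equiv0$. Hence $I=0$.
\end{proof}

Now take $A=\TT Q$. In type $D$ we relate pairs $(\Xi,H)$ to pairs $(X,Y)$, with any decoration, by the rule \eqref{eq:xieta}. Put
\[
\Theta=(z-B^2)^{-1},\qquad\Xi^\flat=p\Theta Bq,\qquad H^\flat=p\Theta q.
\]
If there is no vertical vertex, then $X^\flat=Y^\flat=0$. Let $(X,Y)$ be the solution from Lemma \ref{L:solve} with
\[
(X-X^\flat)^==\sum x_{ii'k}z^k,\qquad(Y-Y^\flat)^{\ne}=\sum y_{ii'k}z^k.
\]
Put $\Delta_X=X_--X^\flat$ and $\Delta_Y=Y_--Y^\flat$. Then $\Delta_X^==0$ and $\Delta_Y^{\ne}=0$.

Let $y=\phi_\sigma(x,z)\in\TT((z^{-1}))[[x]]$ be the branch of $f=0$ that reduces to $\sigma z^m$ at $x=T=0$. In type $E_7$, uniqueness gives $Y=\phi_0(X,z)$, and we put $\epsilon_0=1$. In the other types $f$ is quadratic in $y$, and
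\[
\epsilon_\pm=\big(Y-\phi_\mp(X,z)\big)\big(\phi_\pm(X,z)-\phi_\mp(X,z)\big)^{-1}
\]
are complementary idempotents commuting with $X$. In all cases $Y=\sum\epsilon_\sigma\phi_\sigma(X,z)$. Define
\begin{equation}\label{eq:Phi}
\Phi=\Big\langle\sum_\sigma\epsilon_\sigma\int_0^X\phi_\sigma(x,z)\,dx-Y^\flat X-Y\Delta_X\Big\rangle+BG^2-Gqp-2T'G-\int_0^BP(b^2)\,db.
\end{equation}
This is homogeneous, so it is a finite sum of cycles. If all vertices are horizontal of one sign, it is simply $\langle\int_0^X\phi_\sigma\,dx\rangle$ with $X=\sum x_{ii'k}z^k$.

\begin{lemma}\label{L:derivs}
The cyclic derivatives with respect to the arrows $x_{ii'k}$ and $y_{ii'k}$ are the entries of the first $d$ coefficients of $\Delta_Y$ and of the first $m$ coefficients of $-\Delta_X$. With $r=[(\Xi_+p-H_+pB)\Theta]_+$, the others are the entries of
\begin{equation}\label{eq:vert}
\begin{aligned}
\partial_G\Phi&=BG+GB-qp-2T'e_\rv,\\
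\partial_q\Phi&=\Res\,(\Xi_+p-H_+pB)\Theta-pG,\\
\partial_p\Phi&=\Res\,\Theta(q\Xi_+-BqH_+)-Gq,\\
\partial_B\Phi&=G^2-P(B^2)+\Res\,\Theta(Bqr+qrB-qH_+p).
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
If an idempotent $\epsilon$ commutes with $U$, then $\langle\delta\epsilon\,U\rangle=0$, because $\delta\epsilon=\epsilon\,\delta\epsilon\,(1-\epsilon)+(1-\epsilon)\,\delta\epsilon\,\epsilon$. So the first term of \eqref{eq:Phi} has differential $\langle Y\delta X\rangle$. The residue pairs polynomial parts with polar parts, so the whole bracket has differential
\[
\langle\Delta_Y\,\delta X_+\rangle-\langle\Delta_X\,\delta Y_+\rangle+\langle Y_+\delta X^\flat-X_+\delta Y^\flat\rangle.
\]
The first two terms involve only $X_+^=$ and $Y_+^{\ne}$, whose coefficients are the arrows. For both parities of $n$, the last term equals $\langle\Xi_+\delta H^\flat-H_+\delta\Xi^\flat\rangle$. Expanding it with $\delta\Theta=\Theta(B\,\delta B+\delta B\,B)\Theta$ gives \eqref{eq:vert}.
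\end{proof}

We call the vanishing of \eqref{eq:vert} the \emph{vertical relations}. Put $X'=X_++X^\flat$ and $Y'=Y_++Y^\flat$.

\begin{lemma}\label{L:polar}
Work in $\TT Q$ modulo the vertical relations, and let $I$ be generated by the coefficients of $\Delta_X$ and $\Delta_Y$. Then
\begin{equation}\label{eq:inter}
\Xi'p\Theta-H'p\Theta B=r+p\Theta G,
\end{equation}
and modulo $I^\circ$ the series $z^m\Delta_X$ and $z^d\Delta_Y$ are polynomials. Hence $I$ is generated by the remaining cyclic derivatives, and $(X,Y)=(X',Y')$ over $\cD$.
\end{lemma}
\begin{proof}
The relation $\partial_q\Phi=0$ says that $(\Xi_+p-H_+pB)\Theta=r+pG\Theta$. The relation $\partial_G\Phi=0$ gives $[B,qp]=[B^2,G]$, so the polar terms contribute
\[
\Xi^\flat p\Theta-H^\flat p\Theta B=p\Theta[B,qp]\Theta=p(\Theta G-G\Theta).
\]
Adding these gives \eqref{eq:inter}.

Write $\sim$ for equality of polar parts. The relation $\partial_p\Phi=0$ says that $\Theta(q\Xi_+-BqH_+)\sim\Theta Gq$. Using this, \eqref{eq:inter} and $z\Theta=1+\Theta B^2$, we find
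\begin{align*}
[\Xi',H']&\sim p\Theta(BqH_+-q\Xi_+)+(\Xi'p\Theta-H'p\Theta B)q\sim0,\\
\Xi'^2-zH'^2&\sim pB\Theta(q\Xi_+-BqH_+)+(\Xi'p\Theta-H'p\Theta B)Bq-H'pq\\
&\sim p\Theta(BG+GB-qp)q\sim2T'H'.
\end{align*}
So $[X',Y']$ and $f(X',Y',z)$ are polynomials. This is trivially true if there is no vertical vertex. Modulo $I^\circ$ we have
\[
0=[X,Y]\equiv[X',Y']+[\Delta_X,Y_0],\qquad0=f(X,Y,z)\equiv f(X',Y',z)+\kappa z^d\Delta_Y.
\]
The remaining claims follow from Lemma \ref{L:derivs} and Nakayama's lemma.
\end{proof}

\subsection{Families of modules}
A \emph{family} over a connected algebra $A$ is a bounded below graded right $A[x,y,z]/(f)$-module $M$ that is projective over $A$ and satisfies the following condition.
\begin{itemize}
\item In type $A$, it is also graded by weight, with $A$ in weight zero, and $M\otimes_AS_i\cong N_{j(i)}$.
\item In types $D$ and $E$, $M\otimes_AS_i\cong\cO_{L_{j(i)}}$, with generator in degree $0$ if $i$ is horizontal and in degree $n-4$ if $i$ is vertical.
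\end{itemize}

\begin{proposition}\label{P:family}
There is a family over $\cD$ from which every family over a connected algebra $A$ is induced by a graded homomorphism $\cD\to A$.
\end{proposition}
\begin{proof}
\emph{Type $A$.} Suppose that $X,Y\in A[z]$ have the appropriate degrees, reduce to $X_0,z^nX_0^{-1}$, and satisfy $XY=YX=P$. Then the relations
\[
xg=g'X,\qquad yg'=gY
\]
define a family, because the relation matrix is injective modulo $\fm$. By Lemma \ref{L:A} this gives a family over $\cD$.

Conversely, the parts of weight $0$ and $1$ of any family are $gA[z]$ and $g'A[z]$, for lifts $g,g'$ of the generators. The actions of $x$ and $y$ give such a pair $X,Y$. The family that this pair defines maps to $M$ by an isomorphism modulo $\fm$, hence by an isomorphism. Changing the lifts multiplies $X$ on the left and right by elements of $1+\fm[z]$. By induction on the degree of the coefficients, we can therefore remove from $e_i(X-X_0)e_{i'}$ all terms divisible by $z^{j(i)}$ or by $z^{j(i')}$. The remaining coefficients define the homomorphism.

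\emph{Types $D$ and $E$ with no vertical vertex.} A family is $A[z]$, with $x$ and $y$ acting through an admissible pair of polynomials that commute and satisfy $f=0$. The claim follows from Lemmas \ref{L:solve} and \ref{L:polar}.

\emph{Type $D$ in general.} Given a family, lift the generators to $g_\rh\in Me_\rh$ and $g_\rv\in Me_\rv$. Every element is uniquely $g_\rh a(z)+g_\rv b(\eta)$ with $a\in e_\rh A[z]$ and $b\in e_\rv A[\eta]$. We call $a$ and $b$ its horizontal and vertical parts. For degree reasons $zg_\rv=g_\rv Z+g_\rh p(z)$ with $Z\in A$. Dividing $p(z)$ by $z-Z$ and changing $g_\rv$, we make $p$ constant. Again by degrees, the module structure then has the form
\begin{align}
zg_\rv&=g_\rv Z+g_\rh p,&\eta g_\rh&=g_\rh H_+(z)+g_\rv q,\label{eq:M1}\\
\xi g_\rv&=g_\rv(B\eta+G)+g_\rh r(z),&\xi g_\rh&=g_\rh\Xi_+(z)+g_\rv r'(\eta),\label{eq:M2}
\end{align}
where for the moment all the symbols denote data over $A$.

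For any such data, \eqref{eq:M1} presents an $A[\eta,z]$-module that is projective over $A$ and has the same normal form for elements. Multiplication by $z$ does not raise the $\eta$-degree of the vertical part. The rule \eqref{eq:M2} defines an action of $\xi$ precisely when it kills the two relations \eqref{eq:M1}, that is, when
\[
w_1=z(\xi g_\rv)-(\xi g_\rv)Z-(\xi g_\rh)p,\qquad w_2=\eta(\xi g_\rh)-(\xi g_\rh)H_+-(\xi g_\rv)q
\]
vanish. We then have a family precisely when $w_3=fg_\rv$ and $w_4=fg_\rh$ vanish as well.

The vanishing of the $\eta$-terms of $w_2$ means $r'=Bq$, and the vanishing of the $\eta^2$-term of $w_3$ means $Z=B^2$. Assume these two equations. For a polynomial $a(z)$, the vertical part of $g_\rv a(z)$ is $\Res\Theta a$, and that of $\eta g_\rh a(z)$ is $\Res\Theta qa$. Substituting, we find that the horizontal part of $w_1$ is
\[
r\,(z-B^2)-\Xi_+p+H_+pB+pG.
\]
It vanishes precisely when $\partial_q\Phi=0$ and $r$ is as in Lemma \ref{L:derivs}. With this $r$, the vertical parts of $w_1,w_2,w_3$ are
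\begin{equation}\label{eq:w}
[B,\partial_G\Phi],\qquad\partial_p\Phi,\qquad\eta\,\partial_G\Phi+\partial_B\Phi,
\end{equation}
in the notation of \eqref{eq:vert}. Finally, extending scalars from $A[z]$ to $A((z^{-1}))$ in \eqref{eq:M1} gives a map
\[
\chi\colon M\to e_\rh A((z^{-1})),\qquad g_\rh\mapsto e_\rh,\quad g_\rv\mapsto p\Theta,
\]
under which $\eta$ becomes left multiplication by $H'=H_++p\Theta q$. It is injective on $g_\rh A[z]$.

If $M$ is a family, the vertical relations hold by this calculation. Also $\xi$ acts after extension of scalars by $\Xi'=\Xi_++p\Theta Bq$, so $(X',Y')$ commute and satisfy $f=0$. Map the arrows to $B,G,p,q$ and to the coefficients of $X_+^=$ and $Y_+^{\ne}$. By uniqueness in Lemma \ref{L:solve}, the universal pair $(X,Y)$ maps to $(X',Y')$. So $\Delta_X$ and $\Delta_Y$ map to zero, and we obtain the required homomorphism $\cD\to A$.

Conversely, take the data over $\cD$. By \eqref{eq:inter}, $\chi(\xi g)=\Xi'\chi(g)$ for both generators. By Lemma \ref{L:polar}, $\Xi'$ and $H'$ commute and satisfy $f=0$. Hence $\chi$ kills every $w_k$. By \eqref{eq:w}, $w_1=w_2=w_3=0$. Applying $f$ to the second relation in \eqref{eq:M1} gives $w_4(\eta-H_+)=0$. The leading term in $\eta$ shows that $w_4$ has no vertical part, so $w_4=0$.
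\end{proof}

\section{Explicit realisations of the universal flopping algebras}

\subsection{Framed preprojective algebras}\label{S:framed}
Keep $K$ and $\Omega$ as above. Attach each $i\in\Omega$ to $K$ by an arrow $a_i\colon i\to j(i)$. Let $\Lambda$ be the path algebra over $\HH_K$ of the double of this tree, modulo the relations
\[
\sum_ae_j[a,a^*]e_j=\lambda_je_j\qquad(j\in K).
\]
No relations are imposed at $\Omega$. Put $e=\sum_{i\in\Omega}e_i$ and $\cE=e\Lambda e$.

Fix $i_0\in\Omega$, and let $b_j$ be the arrow out of $j\in K$ that points towards $i_0$. Order paths by length and then lexicographically, with the $b_j$ larger than the other arrows. The leading terms $b_jb_j^*$ of the relations have no overlaps. Hence $\Lambda$, and so $\cE$, is free over $\HH_K$. By \cite{AG}, the groups $\Ext^1$ and $\Ext^2$ between simple $\bar\Lambda$-modules are dual to the arrows and the relations, and the higher groups vanish. In particular
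\begin{equation}\label{eq:novanish}
\Ext^k_{\bar\Lambda}(S_i,S_{i'})=0\qquad(i,i'\in\Omega,\ k\ge1).
\end{equation}

The indecomposable elements of $\bar\cE$ come from paths that meet $\Omega$ only at their ends. Therefore
\begin{equation}\label{eq:ext1}
\dim\Ext^1_{\bar\cE}(S_i,S_{i'})=\dim e_{j(i)}\Pi_Ke_{j(i')}.
\end{equation}
Since $\Pi_K$ is finite dimensional, $\Lambda e$ is a finite $\cE$-module. So every finite dimensional $\cE$-module is $eV$ for a finite dimensional $\Lambda$-module $V$, and this remains true over any field to which $\HH_K$ maps. Taking the trace of the relations on $V$ gives
\begin{equation}\label{eq:trace}
\sum_{i\in\Omega}\tr(a_ia_i^*)=-\sum_{k\in K}\lambda_k\dim e_kV.
\end{equation}

\begin{proposition}\label{P:monad}
There is a graded right $\cE[x,y,z]/(f)$-module $\cN$, projective over $\cE$, with $\cN\otimes_\cE S_i\cong N_{j(i)}$. For $k\ge1$ the functor $\cN\otimes_\cE-$ induces injections
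\[
\Ext^k_{\bar\cE}(S_i,S_{i'})\to\Ext^k_R(N_{j(i)},N_{j(i')}).
\]
In type $A$ the module $\cN$ is also graded by weight.
\end{proposition}
\begin{proof}
For a graded left $\Lambda$-module $V$, let $\MM(V)$ be the complex of graded $\Pi$-modules
\[
\bigoplus_{j\in K}\Pi e_j\otimes e_jV\longrightarrow\bigoplus_{b\colon k\to l}\Pi e_k\otimes e_lV\longrightarrow\bigoplus_{j\in K}\Pi e_j\otimes e_jV
\]
in cohomological degrees $-1,0,1$. Tensor products are over $\HH_K$, and we suppress grading shifts. The arrow $b$ runs through the double of $\wt K\cup\Omega$, with the conventions $e_\infty V=0$ and $\Pi e_i=0$ for $i\in\Omega$. The maps are
\[
\pi\otimes v\mapsto\sum_{b\text{ out of }j}\pm(\pi\otimes_bb^*v+\pi b\otimes_{b^*}v),\qquad\pi\otimes_bv\mapsto\pi b\otimes v-\pi\otimes bv,
\]
with the signs of the preprojective relation. Their composite is $\pi\lambda_j\otimes v-\pi\otimes\lambda_jv=0$.

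The functor $\MM$ is exact. For $i\in\Omega$ we have $\MM(S_i)=\bar\Pi e_{j(i)}$. For $j\in K$, $\MM(S_j)$ is the minimal projective resolution of the simple $\bar\Pi$-module $\wt S_j$, shifted so that $\MM(S_j)\simeq\wt S_j[-1]$.

Let $V$ be bounded below with finite dimensional pieces. In a given internal degree, $\MM(V)$ depends only on a finite dimensional quotient of $V$. Induction on length therefore shows that $e_\infty\MM(V)$ has cohomology only in degree $0$. This cohomology $F(V)$ is exact in $V$, and it vanishes if $eV=0$. Put $\cN=F(\Lambda e)$, which is a module over $\cE[x,y,z]/(f)$ by (F1). Then $\cN\otimes_\cE M=F(\Lambda e\otimes_\cE M)$. This is exact in $M$, because $e$ kills $\Tor_1^\cE(\Lambda e,M)$. So $\cN$ is projective. Also $F(V)\cong\cN\otimes_\cE eV$, which gives the stated fibres. In type $A$ the construction respects weights.

Now view $\MM$ as a functor from the bounded derived category of finite dimensional graded $\bar\Lambda$-modules to that of finitely generated graded $\bar\Pi$-modules. Let $\mathcal K$ and $\mathcal K'$ be the thick subcategories generated by the graded shifts of the $S_j$ and of the $\wt S_j$, for $j\in K$. We claim that
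\begin{equation}\label{eq:ff}
\MM\text{ is bijective on $\Hom(V,V')$ whenever $V$ or $V'$ lies in $\mathcal K$.}
\end{equation}
It suffices to treat shifts of simple modules. The algebra $\bar\Pi$ is $2$-Calabi--Yau, so the source and target have the same dimension, which is at most one. The claim is clear for identity maps.

Each class in $\Ext^1$ comes from a two dimensional module $V_b$ on which a single arrow $b$ acts non-trivially. The differential of $\MM(V_b)$ has an identity component. So $\MM(V_b)$ is not a minimal complex, whereas the sum of the images of its two composition factors is minimal and has the same terms. Hence the extension stays non-split. Finally, choose a neighbour of $j$ in $K\cup\Omega$. The images of the two $\Ext^1$ classes along that edge have non-zero product in $\Ext^2(\wt S_j,\wt S_j)$, by Calabi--Yau duality. This proves \eqref{eq:ff}, and it follows that $\MM\colon\mathcal K\to\mathcal K'$ is an equivalence.

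The Verdier quotients by $\mathcal K$ and $\mathcal K'$ are the corresponding derived categories of $\bar\cE$ and $R$ \cite[Theorem 3.2]{Miy}, and $\MM$ induces $\cN\otimes_\cE-$ between them. Truncating projective resolutions shows that finite dimensional graded modules compute the usual Ext groups.

Represent a class in $\Ext^k_{\bar\cE}(S_i,S_{i'})$ by a morphism $\varphi\colon V\to S_{i'}[k]$ and a triangle $V''\xrightarrow{\iota}V\to S_i$ with $V''\in\mathcal K$. If the image of the class is zero, then $\MM\varphi$ factors through $\mathcal K'$. By \eqref{eq:ff} we may subtract from $\varphi$ a morphism that factors through $\mathcal K$, and so assume that $\MM\varphi=0$. Then $\varphi\iota=0$, by \eqref{eq:ff} again. So $\varphi$ factors through $S_i$, and it vanishes by \eqref{eq:novanish}.
\end{proof}

\subsection{Invariant generators and relations}

\begin{theorem}\label{T:local}
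There are an identification $\TT\cong\HH_K^{W_K}$ and an isomorphism of graded $\HH_K$-algebras $\theta\colon\cD\otimes_\TT\HH_K\to\cE$ such that $\theta(e_i)=e_i$ and $\theta(\beta_i)=a_ia_i^*+\varpi_{j(i)}e_i$.
\end{theorem}
\begin{proof}
\emph{Step 1: the isomorphism.} In type $A$, the module $\mathcal M=\cN$ is a family over $\cE$. In types $D$ and $E$, lift the lowest generators in (F2) to a map $\cE[x,y,z]/(f)\to\cN$. It is injective modulo $\fm$, so its cokernel $\mathcal M$ is a family after an overall shift.

In the second case, $\mathcal M\otimes-$ and $\cN\otimes-$ agree on finite dimensional $\bar\cE$-modules after passing to the singularity category of $R$. In that category $\Hom(N,N'[k])=\Ext_R^k(N,N')$ for maximal Cohen--Macaulay modules $N,N'$ and $k\ge1$ \cite{Buch}. So in all types $\mathcal M\otimes-$ is injective on $\Ext^k_{\bar\cE}(S_i,S_{i'})$ for $k\ge1$.

Proposition \ref{P:family} gives $\theta$, and it shows that $\mathcal M\otimes-$ is restriction along $\theta$ followed by an exact functor. Hence restriction along $\bar\theta\colon\bar\cD\to\bar\cE$ is injective on $\Ext^1$ and $\Ext^2$ between simple modules. In particular $\bar\theta$ is surjective. By \eqref{eq:ext1}, (F3), and Lemma \ref{L:A} or the count of arrows in Section \ref{S:DE}, restriction is bijective on $\Ext^1$. If $I=\ker\bar\theta$, the exact sequence
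\[
\Ext^1_{\bar\cE}\to\Ext^1_{\bar\cD}\to(I/I^\circ)^*\to\Ext^2_{\bar\cE}\to\Ext^2_{\bar\cD}
\]
gives $I=0$. Since $\cE$ is free over $\HH_K$, $\theta$ is an isomorphism.

The loop $\beta_i$ spans the degree two part of $e_i\bar\cD e_i$. Hence
\[
\theta(\beta_i)=c_i\big(a_ia_i^*+(\varpi_{j(i)}+\ell_i)e_i\big)
\]
for some $c_i\in\C^*$ and some linear form $\ell_i\in\HH_K$.

\emph{Step 2: $\ell_i=0$.} Work over the fraction field of $\HH_K$. Let $\Sigma$ be the set of values of $a_ia_i^*+\varpi_{j(i)}$ on one dimensional $\cE$-modules at the vertex $i$. By \eqref{eq:trace}, $\Sigma$ consists of the elements $\varpi_{j(i)}-\sum_k\lambda_k\dim e_kV$, where $V$ is a finite dimensional $\Lambda$-module with $eV=e_iV$ of dimension one. This set is non-empty.

The reflection functors of \cite[Section 5]{CBH} exist at every vertex of $K$, as the $\lambda_k$ are invertible. Combined with the action of $W_K$ on the field, they show that $\Sigma$ is $W_K$-stable. The set $\Sigma+\ell_i$ is also $W_K$-stable, because $\cD$ and $\beta_i$ are defined over the invariants. So $\Sigma$ is stable under translation by $\pm(w\ell_i-\ell_i)$ for every $w\in W_K$. But $\Sigma\subset\varpi_{j(i)}-\sum\mathbb N\lambda_k$. Hence $\ell_i$ is invariant, and so it is zero.

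\emph{Step 3: the $c_i$ are equal.} Setting an idempotent to zero removes that vertex from $\Omega$, both in $\cD$ and in $\cE$. So we may enlarge $\Omega$. By \eqref{eq:trace}, $\sum\tr(a_ia_i^*)=0$ on finite dimensional $\bar\cE$-modules. Therefore $c_i=c_{i'}$ as soon as $\bar\cD$ has a module of dimension $(1,1)$ at $(i,i')$ with $\beta_i=-\beta_{i'}\ne0$. The following modules link all the vertices of a sufficiently large $\Omega$. To apply Lemma \ref{L:solve} to them, homogenise with a variable of degree one.

In type $A$, for $j(i)=1$ and $j(i')=j$, take
\[
X=\begin{pmatrix}z-1&1\\-1&z^j+\dots+z+1\end{pmatrix}.
\]
Its determinant $z^{j+1}$ divides $z^n$, and $(\beta_i,\beta_{i'})=(-1,1)$.

In type $E_6$, for vertices of opposite signs, take
\[
X=z\,\mathrm{Id},\qquad Y=\begin{pmatrix}z^2+z/2&z/2\\-z/2&-z^2-z/2\end{pmatrix}.
\]
Then $Y^2=z^4+z^3$, and $(\beta_i,\beta_{i'})=(\frac12,-\frac12)$. In type $E_7$ take $Y=0$ and $X=z^2\left(\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\right)$.

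In type $D_n$, let $i$ be vertical and $i'$ horizontal of sign $\sigma$. Put $z=\zeta^2$, and take
\[
B=1,\qquad G=\sigma,\qquad pq=2\sigma,\qquad\Xi+\zeta H=U(\zeta):=\sigma\zeta^{n-1}\frac{\zeta+1}{\zeta-1}.
\]
Then $\Xi^2-zH^2=U(\zeta)U(-\zeta)=(-z)^{n-1}$, and $U$ has polar part $2\sigma/(\zeta-1)=\Xi^\flat+\zeta H^\flat$. The vertical relations become
\[
2G=pq,\qquad U_+(-1)=G,\qquad G^2+(-1)^n=pq\,\frac{dU_+}{d\zeta}(-1).
\]
They hold because $U_+=\sigma(\zeta^{n-1}+2\zeta^{n-2}+\dots+2)$. For both parities of $n$, we have $(\beta_i,\beta_{i'})=(-1,1)$.

Finally, the $\C^*$-action on $\cD$ scales the common value of the $c_i$ to $1$. This only rescales the generators $T$ of $\HH_K^{W_K}$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}\label{S:proof}
Changing the orientation of an edge only changes the sign of an arrow, so we may orient each black--white edge away from its black end. Let $\Lambda'$ be the quotient of $\HH_\Gamma\wt Q$ by the relations $\rho_j$ at the white vertices alone.

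The algebra $e_C\HH_\Gamma\wt Qe_C$ is a path algebra, whose arrows are the paths between black vertices that have only white interior vertices. The ideal defining $e_C\Lambda'e_C$ is generated by the elements $\pi\rho_j\pi'$, where $\pi$ and $\pi'$ are paths to and from $j$ whose only black vertex is the outer end. The generators and relations that involve a given component $K$ are exactly those of the algebra $\cE=\cE_K$ for $\Omega=\Omega_K$. So $e_C\Lambda'e_C$ is freely generated, over $\HH_\Gamma$ and the black idempotents, by the algebras $\cE_K$ and the arrows between black vertices.

We obtain $e_C\cA_\Gamma e_C$ by imposing, at each black vertex $i$, the relation
\[
\sum_{a\text{ black}}e_i[a,a^*]e_i+\sum_{K:\,i\in\Omega_K}a_i^K(a_i^K)^*=\lambda_ie_i.
\]
By Theorem \ref{T:local} and \eqref{eq:t}, this is the second relation of Theorem \ref{T:main}. Hence the algebra $A'$ presented in that theorem satisfies
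\[
A'\otimes_{\HH_C}\HH_\Gamma\cong e_C\cA_\Gamma e_C\cong\cA_{\Gamma_C}\otimes_{\HH_C}\HH_\Gamma,
\]
by Proposition \ref{P:corner}. The middle algebra is free over $\HH_\Gamma$, so $A'$ and $\cA_{\Gamma_C}$ are free over $\HH_C$. Lemma \ref{L:descent} gives $A'\cong\cA_{\Gamma_C}$. \qed

\section{Examples and applications}

\subsection{Examples}

\begin{example}[The six lengths]\label{E:six}
The white components of the six diagrams in \cite{Kar} all have type $A$. If $K$ has a single black neighbour, at an end, then $X=z+\beta$ and the relation is $P(-\beta)=0$. If $K$ has a black neighbour at each end, write
\[
X=\begin{pmatrix}z+\beta&a\\a^*&z^{n-1}+\beta'z^{n-2}+\cdots\end{pmatrix}.
\]
The lower coefficients of the last entry can be eliminated, leaving
\[
\beta a+a\beta'=0,\qquad a^*\beta+\beta'a^*=0,\qquad aa^*=-P(-\beta),\qquad a^*a=-P(\beta').
\]
In length $5$ there is also a component $A_4$ attached at its second vertex. Write $X=z^2-\beta z-\gamma$. The relations of Lemma \ref{L:A} are equivalent to
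\begin{align*}
(\gamma+\beta^2)^2+\beta\gamma\beta+T_3(\gamma+\beta^2)+T_2\beta+T_1&=0,\\
\gamma\beta\gamma+\gamma^2\beta+\gamma\beta^3+T_3\gamma\beta+T_2\gamma+T_0&=0.
\end{align*}
Up to signs and rescaling, these are the relations in \cite[Theorem 1.3]{Kar}.
\end{example}

\begin{example}[$E_7\subset E_8$]
Let the only black vertex of $E_8$ be the neighbour $1$ of the vertex $0$. The quiver has arrows $a\colon0\to1$ and $a^*\colon1\to0$, and loops $x_0,x_1,x_2$ at $1$. Put $X=x_2z^2+x_1z+x_0$ and $Y=y_1z+y_0$, where
\[
y_1=x_2^2+T_4,\qquad y_0=x_1x_2+x_2x_1-y_1^3+T_3.
\]
The relations are $aa^*=te_0$ and $a^*a=x_2+\frac t2e_1$, together with the coefficients of $1,z,z^2$ in
\[
X^2=Y^3+Yz^3-Y(T_6z+T_5)-\sum_{k=0}^4T_kz^k.
\]
At $T=0$ the potential is
\[
\Phi=\Big\langle\frac{X^3}{3z^3}-\frac{X^7}{7z^{12}}+\frac{3X^{11}}{11z^{21}}-\frac{12X^{15}}{15z^{30}}+\frac{55X^{19}}{19z^{39}}\Big\rangle.
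\]
\end{example}

\subsection{Superpotentials from classifying maps}
Let $\nu\colon\HH_C\to\C[[u]]$ be a classifying map, so that $t_i(0)=0$ and $T^K(0)=0$. Let $A_\nu$ be the completion of $\cA_{\Gamma_C}\otimes_\nu\C[[u]]$. Assume that for every $K$:
\begin{enumerate}
\item[(a)] $T_0^K(u)$ has a simple zero at $u=0$;
\item[(b)] $\Omega_K$ has no vertical vertex.
\end{enumerate}
We work with completed path algebras, closed ideals and continuous derivations. The ideal $\fm$ is now the radical, and it contains $u$. Laurent series may have infinitely many terms in both directions, provided that their coefficients tend to zero as the exponent of $z$ tends to $-\infty$.

In type $A$, define $\Psi_K$ as in Theorem \ref{T:flop}. In types $D$ and $E$, condition (a) lets us solve $f(x,y,z;T(u))=0$ for $u$. We may then regard $\rho=-1/\partial_uf$ as a unit of $\C[[x,y,z]]$. Put
\[
\wt y=\int_0^y\rho\,dy,\qquad\wt\phi_\sigma=\wt y(x,\phi_\sigma,z),\qquad\wt Y=\wt y(X,Y,z),
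\]
where $X,Y$ are the series of Section \ref{S:DE} with $T=T(u)$. Treating $u$ as a scalar, define
\[
\Psi'=\Big\langle\sum_\sigma\epsilon_\sigma\int_0^X\wt\phi_\sigma\,dx-\wt YX_-\Big\rangle,\qquad
\varrho=\sum_ie_i\Res\big(\wt Y_-\,\partial_uX_+-X_-\,\partial_u\wt Y_+\big)e_i.
\]
Expand $\varrho=\sum u^k\varrho_k$, and set
\begin{equation}\label{eq:PsiK}
\Psi_K=\Psi'|_{u=0}+\sum_{k\ge0}\frac{u^{k+1}\varrho_k}{k+1},
\end{equation}
where $u$ now denotes the sum of the loops $u_i$.

\begin{theorem}\label{T:pot}
Under \textup{(a)} and \textup{(b)}, $A_\nu$ is the completed Jacobi algebra $J$ of the potential \eqref{eq:Psi}.
\end{theorem}
\begin{proof}
Let $N\subset J$ be the ideal generated by the commutators of $u$ with the arrows. We first show that $J/N=A_\nu$, and then that $N=0$. Write $\beta=\sum_i\beta_i^K$.

\emph{Step 1: $J/N=A_\nu$.} Here $u$ is a scalar. Let $I\subset\C[[u]]Q_K$ be the ideal generated by the $\partial_\alpha\Phi_K$. By Theorem \ref{T:main}, it suffices to show two things for each $K$: the $\partial_\alpha(\Psi_K+u\beta)$ generate $I$, and the cyclic derivative of $\Psi_K$ with respect to $u$ lies in $I$.

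In type $A$, $\Psi_K$ does not involve $u$, and $\Psi_K+u\beta=\langle(u-\psi_K)\log(X_0^{-1}X)\rangle$. By the proof of Lemma \ref{L:A}, its cyclic derivatives generate the ideal of polar coefficients of $(u-\psi_K)X^{-1}$. This ideal is $I$, because $P$ is a unit multiple of $u-\psi_K$ in $\C[[u,z]]$.

In types $D$ and $E$, the ideal $I$ is generated by the coefficients of $X_-$ and $Y_-$, by Lemma \ref{L:polar}. It contains the coefficients of $\wt Y_-$, so it contains $\varrho$, which is the cyclic derivative of $\Psi_K$ with respect to $u$. As in Lemma \ref{L:derivs},
\begin{equation}\label{eq:dPsi}
\delta\Psi'=\langle\wt Y_-\,\delta X_+\rangle-\langle X_-\,\delta\wt Y_+\rangle.
\end{equation}
The same calculation applies to $\partial_u$, with an extra term from $\partial_u\wt\phi_\sigma=\rho\,\partial_u\phi_\sigma=1/\partial_yf$. That term is
\[
\Big\langle\sum_\sigma\epsilon_\sigma\int_0^X\frac{dx}{\partial_yf(x,\phi_\sigma,z)}\Big\rangle.
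\]
This expression is defined over $\TT$, where it is homogeneous of degree two. So it equals its leading term $\langle\kappa^{-1}z^{-d}X\rangle=\beta$. Thus $\partial_u\Psi'=\beta+\varrho$, and $\Psi'=\Psi_K+u\beta$ modulo commutators.

It remains to compute the cyclic derivatives of $\Psi'$ modulo $I^\circ$. Only the parts of $X_+$ and $\wt Y_+$ that are linear in the arrows, at $u=0$, contribute to \eqref{eq:dPsi}. The linear part of $X$ is $\sum x_{ii'k}z^k$. That of $\wt Y^{\ne}$ is $\rho'\sum y_{ii'k}z^k$, where
\[
\rho'=\frac{\wt y(0,z^m,z)-\wt y(0,-z^m,z)}{2z^m}
\]
is a unit. Also $\wt Y_-^=\equiv[\rho(0,Y_0,z)Y_-]_-$ modulo $I^\circ$. So the cyclic derivatives are congruent to the first $d$ polar coefficients of $\rho(0,Y_0,z)Y_-$ and the first $m$ polar coefficients of $-\rho'X_-$. By Lemma \ref{L:polar} these span $I/I^\circ$, so the cyclic derivatives generate $I$.

\emph{Step 2: $N=0$.} We may pass to $J/N^\circ$, where $\fm N=N\fm=0$. For an edge between black vertices, $\partial_a\Psi$ and $\partial_{a^*}\Psi$ say that $u$ commutes with $a^*$ and $a$. For a component $K$, the series $X$ and $Y$ are polynomials over $A_\nu$. Lift them to polynomials over $J$, keeping the arrows as the prescribed coefficients. Put $\dot f=\partial_uf|_{u=0}$, which is non-zero at the origin by (a).

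In type $A$, both $XY-P$ and $YX-P$ lie in $N[z]$. Hence
\[
(XY-P)X_0-X_0(YX-P)=XP-PX=-\dot f(z)\,[X,u].
\]
The $(i,i')$ entry on the left is divisible by $z^{\min(j(i),j(i'))}$, while that entry of $[X,u]$ has smaller degree. So $[X,u]=0$.

In types $D$ and $E$, both $[X,Y]$ and $\mathsf f=f(X,Y,z;T(u))$ lie in $N[z]$. Expanding the commutators of $\mathsf f$ with $X$ and with $Y$ gives
\begin{align*}
0=[X,\mathsf f]^=&=[X,u]^=\,\dot f(0,Y_0,z)+\kappa z^d[X,Y]^=,\\
[Y_0,\mathsf f]^{\ne}=[Y,\mathsf f]^{\ne}&=[Y,u]^{\ne}\,\dot f(0,Y_0,z).
\end{align*}
So $z^d$ divides $[X,u]^=$ and $z^m$ divides $[Y,u]^{\ne}$. These polynomials have degrees less than $d$ and $m$ respectively, so they vanish. Thus $u$ commutes with every arrow in $J/N^\circ$, and $N=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:flop}}\label{S:elephant}
Let $V$ be the span of a finite set of generators of the maximal ideal of $\mathsf R$. For general $u\in V$, the surface $\mathsf S=\{u=0\}\subset\mathsf Y$ is a crepant partial resolution of a Kleinian singularity \cite[Theorem 1.14]{Reid}. So $\mathsf Y$ is pulled back along a classifying map $\nu$ \cite{Pinkham}. The tilting bundle pulls back as well, and its endomorphism algebra commutes with this base change. Hence the NCCR is $A_\nu$. It remains to check (a) and (b), and to list the possible components.

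In the family $f$, the total space over an arc through the origin is smooth precisely when $T_0$ has a simple zero. The discriminant is the product of the roots of $K$. For degree reasons it is a non-zero multiple of $T_0^{|K|}$ plus terms of higher order. So smoothness means that the discriminant vanishes to order exactly $|K|$ along the arc. Near the singular point of type $K$, the family $\cY_{\Gamma_C}$ is a versal deformation of that point, and its discriminant is again the product of the roots of $K$. As $\mathsf Y$ is smooth, (a) follows.

For (b) we compare fundamental cycles, in the spirit of \cite{Kaw}. On each exceptional curve, the elements of $V$ give sections $du$ of the restricted cotangent bundle of $\mathsf Y$. These have finitely many common zeros, since $\mathsf S$ is normal. By Bertini's theorem, the other zeros of a general section are simple. At a simple zero, the tangent vector of the curve is isotropic for the Hessian of $u$ but does not lie in its kernel. So the Hessian has rank at least two, and the point has type $A$.

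Suppose now that $\mathsf S$ has a point $s$ whose type $K$ is $D$ or $E$. Then $s$ is a common zero, and the Hessian of $u$ at $s$ has rank one. As $u$ is general, the Hessians of all elements of $V$ have rank at most one, so they are proportional. Hence $V\cO_{\mathsf S,s}\subset\fm_{\mathsf S,s}^3$.

On the minimal resolution, $V$ and $\fm_{\mathsf S,s}$ cut out the fundamental cycles of $\Gamma$ and of $K$ \cite{Artin}. So $\omega_j\ge3\omega_j^K$ for all $j\in K$, where the $\omega^K_j$ are the coefficients of the highest root of $K$. The only vertex of any ADE diagram with $\omega_j\ge6$ is the branch vertex of $E_8$. Thus $K$ has only one vertex with $\omega^K_j\ge2$, and $K=D_4\subset E_8$.

This component has black neighbours at two of its three ends. Declaring the third end to be vertical gives (b), and Theorem \ref{T:pot} applies. \qed

\end{document}
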